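\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\NR}{N_{\RR}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\st}{\smallfrown_{\rm st}}
\newcommand{\uL}{{\underline{\Lambda}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Positivity of tropical multidegrees, one divisor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cid-Ruiz's theorem that the positive tropical multidegrees of a projection-pure and facet-selectable tropical variety are indexed by the lattice points of a polymatroid base polytope.
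The proof is one induction on the dimension.
Beyond the basic properties of stable intersection, it uses only linear algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multidegrees of an irreducible variety $X\subset\mathbb{P}^{m_1}\times\cdots\times\mathbb{P}^{m_p}$ are its intersection numbers with products of linear subspaces.
Castillo, Cid-Ruiz, Li, Monta\~no, and Zhang \cite{CCLMZ} showed that the dimensions of the projections of $X$ decide which of these numbers are nonzero.

He \cite{He} carried the problem over to tropical geometry.
Consider a tropical variety $\Gamma$ of dimension $d$ in $\NR=\RR^{m_1}\times\cdots\times\RR^{m_p}$ and a sequence $\uL$ of positive tropical divisors $\Lambda_i\subset\RR^{m_i}$.
For $I\subseteq[p]=\{1,\ldots,p\}$ and $\bn\in\NN^p$, write $\Pi_I$ for the projection onto $\prod_{i\in I}\RR^{m_i}$, and put $|\bn|_I:=\sum_{i\in I}n_i$ and $|\bn|:=|\bn|_{[p]}$.
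With $D_i:=\Pi_i^{-1}(\Lambda_i)$, the \emph{tropical multidegrees} of $\Gamma$ are the numbers
$$
\deg_\uL^\bn(\Gamma)\;:=\;\deg\big(\Gamma\st D_1^{n_1}\st\cdots\st D_p^{n_p}\big),\qquad |\bn|=d,
$$
where products and powers are stable intersections.
He obtained the analogue of the classical criterion when $\Gamma$ is translation-admissible.
Cid-Ruiz \cite{CR} weakened this hypothesis to the two conditions recalled in Definition~\ref{def_conditions}.
Our purpose is to give a simpler proof of that result.

\begin{headthm}[{Cid-Ruiz \cite[Theorem~3.7]{CR}}]
\label{thmA}
Suppose that $\Gamma$ is projection-pure and facet-selectable, and set $r_\Gamma(I):=\dim\Pi_I(\Gamma)$.
Then:
\begin{enumerate}[\rm (i)]
\item A vector $\bn\in\NN^p$ with $|\bn|=d$ has $\deg_\uL^\bn(\Gamma)>0$ if and only if $|\bn|_I\le r_\Gamma(I)$ for all $I\subseteq[p]$.
\item $r_\Gamma$ is the rank function of a polymatroid on $[p]$.
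\end{enumerate}
\end{headthm}

The substance of Theorem~\ref{thmA} is a facet-wise criterion that holds for every tropical variety (Theorem~\ref{thm_facet}).
We know of two earlier proofs of this criterion.
\begin{itemize}
\item The proof in \cite[\S3]{CR} passes to recession fans, interprets the multidegrees of a linear space on a smooth toric variety by means of Minkowski weights, and then applies the algebraic theorem of \cite{CCLMZ}.
\item The criterion also follows from He's work, as noted in \cite[Remark~3.6]{CR}.
The proof of \cite[Theorem~3.2]{He} replaces $\Gamma$ by a linear space, and each $\Lambda_i$ first by its recession fan and then by a union of $m_i$ hyperplanes.
It continues by induction on the codimension, adding a line to $\Gamma$ and comparing the facets of two consecutive powers of a divisor.
\end{itemize}

We need none of these reductions, and we never examine the powers of the divisors.
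We cut $\Gamma$ with a single $D_i$, which lowers both $d$ and $n_i$ by one.
Lemma~\ref{lem_cut} selects a facet of $\Lambda_i$ along which the projection inequalities survive the cut, and induction on $d$ finishes the proof.

\medskip

The ingredients have precedents.
Cutting by hyperplanes while tracking projections is the strategy of \cite{CCLMZ}, where the hyperplanes are general; here the cut must be found among the finitely many facets of a given divisor.
Translating two facets until they meet, and testing positivity on a line, both appear in \cite[Lemma~2.9, Remark~2.10]{He}.
Lemma~\ref{lem_cut} is a one-step form of Rado's theorem on independent transversals \cite{Rado}, and we prove it directly by the tight-set argument familiar from polymatroid theory \cite{Edmonds}.
Jensen \cite[\S9]{Jensen} used Rado's theorem in a tropical proof of the nonvanishing criterion for mixed volumes.
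Our proof of part (ii) condenses the one in \cite{CR}, which is already elementary.
The separate results of \cite[\S\S4--5]{CR} on Lorentzian polynomials and augmented Bergman fans are not treated here.

\medskip
\noindent
\textbf{Convention.}
We take $0\in\NN$, and $\Pi_\varnothing$ is the zero map.
Tropical varieties are nonempty.
A stable intersection may be empty, in which case all its degrees are zero.

\medskip
\noindent
\textbf{Outline.}
Section~\ref{sect_tropical} collects the definitions and the facts that we quote, and proves part (ii) of Theorem~\ref{thmA}.
Section~\ref{sect_cut} proves part (i).

\section{Stable intersections and projections}
\label{sect_tropical}

We first fix terminology.
A \emph{tropical variety} is a finite rational polyhedral complex of pure dimension whose maximal cells, the \emph{facets}, carry positive integer weights satisfying the balancing condition.
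In dimension zero, its \emph{degree} is its total weight.
A \emph{tropical divisor} $\Lambda$ is a tropical variety of codimension one, and it is \emph{positive} if $\deg(\Lambda\st C)>0$ for all one-dimensional tropical varieties $C$.

For a polyhedron $P$, let $L_P$ be the linear span of the differences of points of $P$.
A polyhedron is not a finite union of polyhedra of smaller dimension, and so, for nonempty polyhedra,
\begin{equation}
\label{eq_cover}
P\subseteq Q_1\cup\cdots\cup Q_k\quad\Longrightarrow\quad L_P\subseteq L_{Q_j}\ \text{ for some $j$.}
\end{equation}

The following foundational properties are the only results that we quote; see \cite[\S3.6]{MS} for background.
Part (i) is \cite[Lemma~2.6, Theorems~2.13 and~2.16]{JY}, and part (ii) is contained in \cite[Propositions~3.2 and~3.3]{AHR}.

\begin{proposition}
\label{prop_stable}
Let $X$ and $Y$ be tropical varieties in $\RR^m$.
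\begin{enumerate}[\rm (i)]
\item The support of $X\st Y$ is the union of the sets $\sigma\cap\tau$, over the facets $\sigma$ of $X$ and $\tau$ of $Y$ with $L_\sigma+L_\tau=\RR^m$.
If nonempty, $X\st Y$ is a tropical variety of dimension $\dim X+\dim Y-m$.
The operation $\st$ is commutative and associative.
\item If $\dim X+\dim Y=m$, then $\deg\big((X+\ba)\st Y\big)=\deg(X\st Y)$ for all $\ba\in\RR^m$.
\end{enumerate}
\end{proposition}

Next come the hypotheses of Theorem~\ref{thmA}.

\begin{definition}[{\cite[Definition~2.6]{CR}}]
\label{def_conditions}
A tropical variety $\Gamma\subset\NR$ of dimension $d$ is:
\begin{enumerate}[\rm (i)]
\item \emph{projection-pure} if each of the sets $\Pi_I(\Gamma)$ supports a tropical variety;
\item \emph{facet-selectable} if, whenever $\bn\in\NN^p$ satisfies $|\bn|=d$ and $|\bn|_I\le\dim\Pi_I(\Gamma)$ for all $I$, a single facet $\sigma$ satisfies $|\bn|_I\le\dim\Pi_I(\sigma)$ for all $I$.
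\end{enumerate}
\end{definition}

A function $r:2^{[p]}\to\NN$ is the rank function of a \emph{polymatroid} if it vanishes at $\varnothing$, is nondecreasing, and is \emph{submodular}:
$$
r(I\cup J)+r(I\cap J)\;\le\;r(I)+r(J)\qquad\text{for all }I,J\subseteq[p].
$$

\begin{remark}
\label{rem_linear}
For a linear subspace $L\subseteq\NR$, the function $r_L(I):=\dim\Pi_I(L)$ is submodular.
Indeed, $r_L(I)$ is the dimension of the subspace $W_I\subseteq L^*$ spanned by the coordinates of the factors indexed by $I$, and we have $W_{I\cup J}=W_I+W_J$ and $W_{I\cap J}\subseteq W_I\cap W_J$.
\end{remark}

Projection-purity transfers this inequality to $\Gamma$.

\begin{proposition}[{\cite[Proposition~2.12]{CR}}]
\label{prop_rank}
If $\Gamma$ is projection-pure, then $r_\Gamma$ is the rank function of a polymatroid.
\end{proposition}
\begin{proof}
Only submodularity needs an argument.
The set $\Pi_{I\cup J}(\Gamma)$ is a finite union of polyhedra of dimension $r_\Gamma(I\cup J)$.
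Their projections cover $\Pi_{I\cap J}(\Gamma)$, so one of them, say $P$, has $\dim\Pi_{I\cap J}(P)=r_\Gamma(I\cap J)$.
Remark~\ref{rem_linear}, applied to $L_P\subseteq\prod_{i\in I\cup J}\RR^{m_i}$, gives
\[
r_\Gamma(I\cup J)+r_\Gamma(I\cap J)\;\le\;\dim\Pi_I(P)+\dim\Pi_J(P)\;\le\;r_\Gamma(I)+r_\Gamma(J).\qedhere
\]
\end{proof}

\section{Cutting by one divisor}
\label{sect_cut}

This section contains the proof of the positivity criterion.
Say that a linear subspace $L\subseteq\NR$ \emph{admits} $\bn\in\NN^p$ if
$$
|\bn|_I\;\le\;r_L(I)\qquad\text{for all }I\subseteq[p].
$$
Any subspace containing $L$ then admits $\bn$ as well.
The facets of $D_i$ are the polyhedra $\Pi_i^{-1}(\tau)$, where $\tau$ is a facet of $\Lambda_i$, and they are parallel to the hyperplanes $H_\tau:=\Pi_i^{-1}(L_\tau)$.
Let $\ee_i\in\NN^p$ be the $i$-th unit vector.

\begin{lemma}
\label{lem_cut}
Let $L\subseteq\NR$ be a rational linear subspace, and let $\bn\in\NN^p$ have $n_i>0$.
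Then $L$ admits $\bn$ if and only if $\Lambda_i$ has a facet $\tau$ such that $L\not\subseteq H_\tau$ and $L\cap H_\tau$ admits $\bn-\ee_i$.
\end{lemma}
\begin{proof}
Suppose that $\tau$ is such a facet.
Put $L':=L\cap H_\tau$ and take $\bv\in L\setminus H_\tau$.
If $i\notin I$, then $r_L(I)\ge r_{L'}(I)\ge|\bn|_I$.
If $i\in I$, then $\Pi_I(\bv)\notin\Pi_I(L')$, because its $i$-th component lies outside $L_\tau$.
Hence $r_L(I)\ge r_{L'}(I)+1\ge|\bn|_I$.

Conversely, suppose that $L$ admits $\bn$.
Call a subset $I\subseteq[p]\setminus\{i\}$ \emph{tight} if $r_L(I)=|\bn|_I$.
The empty set is tight.
If $I$ and $J$ are tight, then so is $I\cup J$, since Remark~\ref{rem_linear} gives
$$
r_L(I\cup J)\;\le\;r_L(I)+r_L(J)-r_L(I\cap J)\;\le\;|\bn|_I+|\bn|_J-|\bn|_{I\cap J}\;=\;|\bn|_{I\cup J}.
$$
Thus one tight set $T$ contains all the others.
We have $r_L(T\cup\{i\})\ge|\bn|_T+n_i>r_L(T)$, so there is a rational vector $\bv\in L$ with
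$$
\Pi_T(\bv)=0\qquad\text{and}\qquad\Pi_i(\bv)\neq0.
$$
As $\Lambda_i$ is positive, its stable intersection with the line $\RR\,\Pi_i(\bv)$ is nonempty.
By Proposition~\ref{prop_stable}(i), some facet $\tau$ of $\Lambda_i$ has $\Pi_i(\bv)\notin L_\tau$, that is, $\bv\notin H_\tau$.

Put $L':=L\cap H_\tau$, so that $L=L'\oplus\RR\bv$, and let $I\subseteq[p]$.
If $I\subseteq T$, then $\Pi_I(\bv)=0$ and $r_{L'}(I)=r_L(I)\ge|\bn-\ee_i|_I$.
If $I\not\subseteq T$, then $i\in I$ or $r_L(I)>|\bn|_I$, and in both cases
$r_{L'}(I)\ge r_L(I)-1\ge|\bn-\ee_i|_I$.
Therefore $L'$ admits $\bn-\ee_i$.
\end{proof}

The lemma is the inductive step for the facet-wise criterion of \cite[Theorem~3.5]{CR}.

\begin{theorem}
\label{thm_facet}
Let $\Gamma\subset\NR$ be any tropical variety of dimension $d$, and let $\bn\in\NN^p$ have $|\bn|=d$.
Then $\deg_\uL^\bn(\Gamma)>0$ if and only if $L_\sigma$ admits $\bn$ for some facet $\sigma$ of $\Gamma$.
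\end{theorem}
\begin{proof}
We use induction on $d$.
If $d=0$, both conditions hold.
Let $d>0$, choose $i$ with $n_i>0$, and set $\Gamma_\ba:=(\Gamma+\ba)\st D_i$ for $\ba\in\NR$.
By Proposition~\ref{prop_stable}, $\Gamma_\ba$ is empty or a tropical variety of dimension $d-1$, and
\begin{equation}
\label{eq_degree}
\deg_\uL^\bn(\Gamma)\;=\;\deg_\uL^{\bn}(\Gamma+\ba)\;=\;\deg_\uL^{\bn-\ee_i}(\Gamma_\ba).
\end{equation}
Its support is the following union over facets $\sigma$ of $\Gamma$ and $\tau$ of $\Lambda_i$:
\begin{equation}
\label{eq_support}
|\Gamma_\ba|\;=\;\bigcup_{L_\sigma\not\subseteq H_\tau}(\sigma+\ba)\cap\Pi_i^{-1}(\tau).
\end{equation}

Assume that $\deg_\uL^\bn(\Gamma)>0$.
By \eqref{eq_degree} and induction, $\Gamma_{\mathbf 0}$ has a facet $\rho$ such that $L_\rho$ admits $\bn-\ee_i$.
By \eqref{eq_support} and \eqref{eq_cover}, we have $L_\rho\subseteq L_\sigma\cap H_\tau$ for some $\sigma$ and $\tau$ with $L_\sigma\not\subseteq H_\tau$.
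Lemma~\ref{lem_cut} shows that $L_\sigma$ admits $\bn$.

Assume now that $L_\sigma$ admits $\bn$, and let $\tau$ be a facet provided by Lemma~\ref{lem_cut} for $L=L_\sigma$.
Choose $\ba$ so that the relative interiors of $\sigma+\ba$ and $\Pi_i^{-1}(\tau)$ have a common point.
The intersection $P$ of these two polyhedra then has $L_P=L_\sigma\cap H_\tau$, which admits $\bn-\ee_i$.
By \eqref{eq_support} we have $P\subseteq|\Gamma_\ba|$, so \eqref{eq_cover} gives a facet $\rho$ of $\Gamma_\ba$ with $L_\rho\supseteq L_P$.
Induction yields $\deg_\uL^{\bn-\ee_i}(\Gamma_\ba)>0$, and \eqref{eq_degree} completes the proof.
\end{proof}

\begin{remark}
Positivity of $\Lambda_i$ was used once, to find a facet that is not parallel to $\Pi_i(\bv)$.
For an arbitrary tropical divisor, such a facet exists exactly when $\Pi_i(\bv)$ lies outside $K_i:=\bigcap_\tau L_\tau$, where $\tau$ ranges over the facets of $\Lambda_i$.
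Hence Theorem~\ref{thm_facet} and its proof hold for arbitrary tropical divisors, provided that $r_L(I)$ is read as the dimension of the image of $L$ in $\prod_{i\in I}\RR^{m_i}/K_i$.
\end{remark}

It remains to pass from facets to the whole variety.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Every facet $\sigma$ of $\Gamma$ satisfies $r_{L_\sigma}(I)=\dim\Pi_I(\sigma)\le r_\Gamma(I)$.
So, if $\deg_\uL^\bn(\Gamma)>0$, then Theorem~\ref{thm_facet} gives $|\bn|_I\le r_\Gamma(I)$ for all $I$.
Conversely, if these inequalities hold, then facet-selectability provides a facet $\sigma$ such that $L_\sigma$ admits $\bn$, and Theorem~\ref{thm_facet} gives $\deg_\uL^\bn(\Gamma)>0$.
This proves (i), and (ii) is Proposition~\ref{prop_rank}.
\end{proof}

\begin{thebibliography}{CCLMZ20}

\bibitem[AHR16]{AHR}
L.~Allermann, S.~Hampe, and J.~Rau, \emph{On rational equivalence in tropical geometry}, Canad. J. Math. \textbf{68} (2016), 241--257; arXiv:1408.1537.

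\bibitem[CCLMZ20]{CCLMZ}
F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no, and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. \textbf{374} (2020), 107382.

\bibitem[CR26]{CR}
Y.~Cid-Ruiz, \emph{When are tropical multidegrees positive?}, arXiv:2608.25987 (2026).

\bibitem[Edm70]{Edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, 1970, pp.~69--87.

\bibitem[He24]{He}
X.~He, \emph{Positivity of tropical multidegrees}, Selecta Math. (N.S.) \textbf{30} (2024), no.~3, Paper No.~52; arXiv:2306.10589.

\bibitem[Jen16]{Jensen}
A.~N. Jensen, \emph{Tropical homotopy continuation}, arXiv:1601.02818 (2016).

\bibitem[JY16]{JY}
A.~Jensen and J.~Yu, \emph{Stable intersections of tropical varieties}, J. Algebraic Combin. \textbf{43} (2016), 101--128; arXiv:1309.7064.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics, vol.~161, American Mathematical Society, 2015.

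\bibitem[Rad42]{Rado}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

\end{thebibliography}

\end{document}
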